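\documentclass[aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,algpseudocode,newfloat}
\DeclareFloatingEnvironment[name=ALGORITHM,placement=tbhp]{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-Ended Nested Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Densities of states and Bayesian evidences are hard to compute when the important regions of a parameter space lie behind barriers and are too small to be found by chance. Superposition enhanced nested sampling (SENS) addresses this with a database of minima. Its exact form, however, relies on an overlap between true and harmonic wells that can be exponentially small in the dimension $d$, and its approximate form is biased. We introduce two-ended nested sampling (TENS), which approaches each energy both from above and from the stored minima, and weights its samples by means of reverse runs. TENS is unbiased for every landscape, database and walk length, and needs neither harmonic weights nor an assignment of configurations to basins. We prove that its cost is polynomial whenever each relevant well is accessible from one of the two ends, without knowing from which. Unlike the best earlier guarantee for sampling with known modes, ours allows a well to hold an exponentially small share of the volume along the way. On a quartic double well, exact SENS needs exponentially many steps and TENS needs $\tilde O(d^5)$. We also show that some accessibility condition is unavoidable, even when all minima are known. All results are analytical.
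\end{abstract}

\maketitle

\section{Introduction}

Equilibrium thermodynamics follows from the volume of configuration space that lies below each energy. Monte Carlo methods estimate this volume well if a local walk can cross the whole region. Many energy landscapes instead have several funnels, whose relative volumes change by many orders of magnitude as the energy falls~\cite{Wales}. Multicanonical and tempering methods~\cite{Berg,Marinari} help a walker over the barriers. Their rigorous guarantees require each important mode to keep an appreciable weight at all higher temperatures~\cite{WoodardRapid,LeeSMC}, and tempering can be exponentially slow otherwise~\cite{WoodardTorpid}.

Nested sampling~\cite{Skilling,Partay} lowers an energy ceiling on a population of replicas and measures the resulting compression. It has been given an unbiased formulation~\cite{Salomone} and has been combined with replica exchange~\cite{Unglert} and generative models~\cite{Coretti}. Its basic weakness is that a funnel which is small when the ceiling seals it off is never populated, or soon loses its replicas~\cite{Buchner}.

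Global optimization often finds the bottom of such a funnel cheaply. Martiniani, Stevenson, Wales and Frenkel exploited this in superposition enhanced nested sampling (SENS)~\cite{SENS}, which swaps replicas with configurations drawn from harmonic models of stored minima. They found large gains for the Lennard-Jones cluster LJ$_{31}$. For LJ$_{38}$ and LJ$_{75}$ few swaps were accepted, and for LJ$_{75}$ only a biased variant converged. Other methods compute the weight of each phase or basin separately~\cite{FrenkelLadd,BasinVolume,Griffiths,Mirsohi}, which requires a way of telling the regions apart. The annealed leap-point sampler~\cite{ALPS} jumps between modes at low temperature, using Gaussian approximations.

The strongest guarantee we know of is due to Lee and Santana-Gijzen~\cite{ReALPS}, who remove the Gaussian approximation. Their bound is polynomial in $1/c_{\rm tilt}$, where $c_{\rm tilt}$ is the smallest share of the \emph{whole} distribution that a mode holds as the distribution is tilted towards that mode's known point. Every mode must have such a point. The constant can be exponentially small even for two disjoint convex wells of equal volume, as we show below.

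Here we present a method, two-ended nested sampling (TENS), that is always unbiased and has polynomial cost without this global requirement. It suffices that a slow descent from a well can end in the database, or that a slow descent from the top can enter the well, or that the well is not swamped by the region with which it actually exchanges walkers. Different wells may qualify in different ways, and wells without a stored minimum are allowed.

The components of TENS have precedents. Our sweeps are Neal's linked importance sampling~\cite{Neal}, applied to level sets. Our excursions are simulated tempering on level sets, as in diffusive nested sampling~\cite{Brewer}, cut at regeneration times~\cite{Geyer}. The weights follow the balance heuristic~\cite{Veach,Medina}, with unknown densities estimated by reverse runs as in Refs.~\cite{Minh,AIDE,RAVI}. Unbiasedness (Theorem~\ref{thm:exact}) follows quickly from these ideas. Our contributions are the way they are assembled around a database of minima, and the cost guarantee (Theorem~\ref{thm:main}).

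\section*{Nested Sampling}

Let $U$ be the energy on a bounded box $\mathcal X\subset\mathbb R^d$. Write $S(E)=\{x\in\mathcal X:U(x)\le E\}$ and $\Omega(E)=|S(E)|$, where $|\cdot|$ denotes volume. The configurational partition function is
\begin{equation}
Z(\beta)=\beta\int e^{-\beta E}\,\Omega(E)\,\dif E .
\label{eq:Z}
\end{equation}
We fix a target energy $E$ with $\Omega(E)>0$, abbreviate $S=S(E)$ and $\Omega=\Omega(E)$, and estimate $I[f]=\int_S f\,\dif x$. The choice $f=1$ gives $\Omega$.

A \emph{walk} on a set is any Markov kernel that is reversible with respect to the uniform measure on that set, for example a fixed number of Metropolis steps under the energy ceiling. We count cost in walks. If every walk gave an independent uniform point of the whole level set, nested sampling would reach relative error $\eps$ in about $\eps^{-2}\ln^2(|\mathcal X|/\Omega)$ walks~\cite{Skilling}.

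Exact SENS adds a swap. It chooses a stored minimum, draws a point from the ellipsoid in which the harmonic energy is below the ceiling, and requires, among other things, that the true energy of this point be below the ceiling too. If anharmonicity shrinks a well by a factor $c<1$ in each direction, this happens with probability $c^d$.

\section*{TENS - the concept}

We replace the single jump into a well by a gradual approach. A \emph{ladder} is a sequence of sets $S_0,S_1,\dots,S_n=S$, called rungs. The base $S_0$ has known volume and can be sampled directly, and each other rung has a walk $P_k$. By repeating rungs we give all ladders the same length $n$.

Around the $M\ge1$ stored minima we place small disjoint ellipsoids of equal volume, called \emph{seeds}. The Hessian is a convenient way of choosing their shape and has no other role. We use three kinds of ladder.
\begin{itemize}
\item The \emph{top} ladder has $S_0=\mathcal X$ and $S_k=S(E_k)$, with $E_k$ decreasing to $E$.
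\item The \emph{pooled} ladder has the union of the seeds as its base, and $S_k=S(E_k)\cup S_0$ for $0<k<n$, with $E_k$ increasing to $E$.
\item A \emph{single} ladder is the same, with one seed as its base.
\end{itemize}
Other ladders, such as a tether to a minimum that is gradually released, may be added.

Results from different ladders cannot simply be summed. Two ladders may lead into the same funnel, into different funnels, or into regions that partly mix. We therefore weight each arrival by how easily \emph{all} the ladders could have produced it, and we measure this by running backwards.

A \emph{passage} is a pair of random procedures. The forward run either fails or returns a point $x\in S$ and a score $Q>0$. The reverse run starts from a given $x\in S$ and returns a score $Q\ge0$. We require, for all $g\ge0$,
\begin{equation}
\E_{\rm fwd}[g(x,Q);\text{success}]=\int_S\E^x_{\rm rev}[Q\,g(x,Q)]\,\dif x .
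\label{eq:recip}
\end{equation}
The reverse score is thus an unbiased estimate of the density with which the forward run arrives at $x$.

\section*{TENS - the algorithm}

Each ladder carries two passages. Sweeps are cheap and suit landscapes whose funnels merge sharply. Excursions cost more, but tolerate gradual mergers and overlapping wells. Equation~(\ref{eq:recip}) is verified for both in the Supplementary Information, which contains all proofs.

\subsection*{Sweeps}

Let $K=10n+1$ and $S_{n+1}=S$. To \emph{populate} rung $k$ from an entry point, we put that point at a uniformly random position in a list of length $K$. We fill the list outwards in both directions, obtaining each replica from its neighbour by one walk. Let $N_k^\pm$ be the number of replicas that lie in $S_{k\pm1}$.

The forward sweep draws a uniform point of $S_0$ and fails unless it lies in $S_1$. For $k=1,\dots,n$ it populates rung $k$ and selects one of the $N_k^+$ replicas uniformly as the next entry point, failing if there is none. The last selected point is $x$. The reverse sweep starts from $x$, visits $k=n,\dots,1$, and selects among the $N_k^-$ replicas. In both directions
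\begin{equation}
Q=\frac1{|S_0|}\prod_{k=1}^n\frac{N_k^-}{N_k^+},
\label{eq:score}
\end{equation}
and a reverse sweep that fails scores zero. A sweep costs at most $10n^2$ walks. On the top ladder $N_k^-=K$, so the reverse sweep never fails.

\subsection*{Excursions}

Give the rungs weights $w_k>0$, with $w_0=1/|S_0|$, and consider a chain on pairs $(x,k)$ with $x\in S_k$. With probability $1/3$ each, it makes a walk (staying put if $k=0$), proposes rung $k+1$, or proposes rung $k-1$. A proposed rung $k'$ is accepted with probability $\min(1,w_{k'}/w_k)$ if it exists and contains $x$.

Fix a length $L$. The forward excursion starts from a uniform point on rung $0$ and runs for a number of steps drawn uniformly from $\{1,\dots,L\}$. It succeeds if it is never on rung $0$ after the start and ends on rung $n$. Its score is $Q=w_n/L$. The reverse excursion starts at $(x,n)$. It scores $w_n/L$ if it reaches rung $0$ within $L$ steps, and zero otherwise.

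A pilot calculation sets the weights for $\ell=1,\dots,n$ in turn. It cuts the ladder at rung $\ell$, provisionally puts $w_\ell=w_{\ell-1}$, and runs $N_0$ forward excursions. If $\hat g$ is $L$ times the fraction that succeed, it sets $w_\ell=w_{\ell-1}/\hat g$, keeping the provisional value if $\hat g=0$. The weights therefore reflect only the volume that the base can reach in $L$ steps.

\subsection*{Combining the passages}

Algorithm~\ref{alg:tens} gives the complete method. It always includes the top sweep. All forward runs are independent and can be made in parallel.

\begin{algorithm}
\begin{algorithmic}[1]
\State if excursions are used, run the pilot;
\For{each of $R$ rounds and each passage $p$}
\State run $p$ forward;
\If{it returns $(x,Q)$}
\State set $Q_{p,1}=Q$;
\State run $p$ in reverse from $x$, $r-1$ times;
\State run all others in reverse from $x$, $r$ times;
\State set $D=r^{-1}\sum_{p'}\sum_{j=1}^rQ_{p',j}$;
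\State record $(x,D)$;
\EndIf
\EndFor
\State return $\hat I[f]=R^{-1}\sum_{\rm records}f(x)/D$;
\end{algorithmic}
\caption{Two-ended nested sampling}
\label{alg:tens}
\end{algorithm}

\section*{Results}

\begin{theorem}\label{thm:exact}
For every landscape, database, choice of walks and outcome of the pilot, and all $r,R,L\ge1$, we have $\E\hat I[f]=I[f]$ for every integrable $f$.
\end{theorem}

A poor database can therefore increase the fluctuations but cannot introduce bias. We next give conditions under which the fluctuations are small.

\subsection*{Accessible wells}

A \emph{well} is any measurable set $W\subset S$ of positive volume, typically a funnel with many minima. The wells, and the sets introduced below, appear only in the analysis. Fix $0<\eps,\eta\le1$ and $\tau\ge1$, and put
\begin{equation}
\begin{gathered}
L=\left\lceil\tau\left(\frac{2000\,n}{\eta\eps}\right)^2\right\rceil,\\
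\delta=\frac{\eps\eta}{4000Mn^2},\qquad\delta'=\frac{\eta}{72nL}.
\end{gathered}
\label{eq:params}
\end{equation}

The first two conditions describe branches of a disconnectivity tree, in the spirit of Refs.~\cite{Aldous,Dimitriou}. A \emph{branch} is a sequence of sets $W_k\subset S_k$, with $W_n=W$, that are nested and shrink as the energy falls. If $V$ is one member, and $V'\subset V$ is the next lower member, on rung $S'$, we require
\begin{equation}
|V\cap S'|\ge\tfrac12|V| .
\label{eq:spacing}
\end{equation}
This only constrains the spacing of the energies. We call $|V'|/|V\cap S'|$ the \emph{branching probability}. The product of these over the branch is its \emph{descent probability}: the chance that an infinitely slow descent follows it. We also require the walk to equilibrate within each $W_k$, $k\ge1$:
\begin{equation}
\frac1{|W_k|}\int_{W_k}\|P_k(x,\cdot)-{\rm Unif}(W_k)\|_{\rm TV}\,\dif x\le\delta .
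\label{eq:mix}
\end{equation}

\emph{Drained wells.} $W$ is drained if the pooled ladder has branches from $W$ down to distinct seeds, with descent probabilities summing to at least $\eta$.

\emph{Fed wells.} $W$ is fed if the top ladder has a branch from $W_0=\mathcal X$ down to $W$, with descent probability at least $\eta|W|/\Omega$ and each branching probability at least $\eta$.

The third condition does not ask the well to be closed under the walk.

\emph{Sheltered wells.} $W$ is sheltered if some ladder has sets $W_k\subset C_k\subset S_k$, with $W_n=W$ and $C_0=S_0$, such that:
\begin{enumerate}
\item[(a)] For $k\ge1$ and every bounded $u$, with mean $\bar u$ on $W_k$,
\[
\int_{W_k}\!(u-\bar u)^2\le\frac\tau2\iint_{C_k^2}\![u(x)-u(y)]^2P_k(x,\dif y)\,\dif x .
\]
\item[(b)] $|W_k\cap W_{k-1}|\ge\frac12\max(|W_k|,|W_{k-1}|)$.
\item[(c)] $|W_k|\ge\eta|C_k|$.
\item[(d)] Each of $\int_{C_k}P_k(x,S_k\setminus C_k)\,\dif x$ and $|(C_k\cap S_{k\pm1})\setminus C_{k\pm1}|$, where defined, is at most $\delta'|C_k|$.
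\end{enumerate}
In words, the well relaxes in time $\tau$ and fills a share $\eta$ of an enclosure $C_k$ that leaks slowly. Nothing is assumed about mixing in the rest of the enclosure, or about the volume outside it.

\begin{theorem}\label{thm:main}
Suppose that disjoint wells fill all but a fraction $\eps/8$ of $S$. With the run parameters given in Methods,
\begin{equation}
\E\bigl|\hat I[f]-I[f]\bigr|\le\eps\,\Omega\qquad\text{for all }0\le f\le1
\label{eq:error}
\end{equation}
in each of the following cases.

(i) Every well is drained or fed, and only sweeps on the top and pooled ladders are used. The number of walks is
\begin{equation}
O\!\left((M+\eta^{-1})\,\eta^{-1}\,n^2\,\eps^{-2}\log(2/\eps)\right).
\label{eq:cost1}
\end{equation}

(ii) Every well is drained, fed or sheltered, and both passages are used on $m$ ladders that include those two and the sheltering ones. The number of walks is
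\begin{equation}
O\!\left(m^2M\,n^5\tau^2(\eta\eps)^{-6}\log(2mn/\eps)\right).
\end{equation}
In both cases, a recorded point chosen with probability proportional to $1/D$ is within total variation distance $2\eps$ of uniform on $S$.
\end{theorem}

Consider a tree of equilibrating superbasins in which every branch ends in a stored minimum. The descent probabilities below any well sum to one, so $\eta=1$ and the cost is $O(Mn^2\eps^{-2}\log(2/\eps))$. This has the form of the cost of nested sampling with a perfect global sampler, multiplied by $M$ and a logarithm. Barrier heights and harmonic errors do not appear. Volume ratios enter only logarithmically, through $n$, whereas a population that descends from the top pays for the imbalance of the tree polynomially~\cite{Aldous,Buchner}. If the database is incomplete, the bound depends on the probability of descending into it, however many minima are missing.

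Case (ii) extends the earlier rigorous conditions. Taking $C_k=S_k$ makes (d) void. On the top ladder, (c) is then the analogue of the persistence condition of Refs.~\cite{WoodardRapid,LeeSMC}. On a tether ladder it is the tilt condition of Ref.~\cite{ReALPS}, with $\eta=c_{\rm tilt}$ (see the Supplementary Information). Theorem~\ref{thm:main} lets each well use either one, and lets $C_k$ be exponentially smaller than $S_k$.

For thermodynamics, we run TENS at a sequence of targets between which $\Omega$ at most halves. For any energy $E'$ we use the nearest target above it, with $f=\mathbf 1\{U\le E'\}$. Substituting in Eq.~(\ref{eq:Z}) gives an unbiased estimate of $Z(\beta)$ at every temperature. If Eq.~(\ref{eq:error}) holds at each target, the estimate of $\Omega(E')$ has mean absolute error at most $2\eps\Omega(E')$. That of $Z(\beta)$ is then at most $2\eps Z(\beta)$, apart from the part of the integral below the lowest target.

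\subsection*{A quartic double well}

Let $d$ be a multiple of four. Let $A$ be diagonal, with its first $d/2$ entries equal to $10$ and the rest equal to $1/10$. In the ball of radius $15$, set
\begin{equation}
\begin{gathered}
U=\min\left\{\rho_1^2,\ \tfrac12(\rho_2^2+\rho_2^4)\right\},\\
\rho_1=|x-3e_1|,\qquad\rho_2=|Ax| .
\end{gathered}
\label{eq:double}
\end{equation}
Both minima are stored. For $0<E\le3$ the level set consists of two ellipsoids, more than a unit distance apart. The volume of well 2 relative to well 1 is $(2/3)^{d/2}$ at $E=3$, one at $E=1$, and $(4/3)^{d/2}$ at $E=3/8$, so the system has a first-order-like transition. As the walk we take hit-and-run along the connected chord through the current point, which cannot cross the gap.

\begin{proposition}\label{prop:double}
(i) Start exact SENS with $K_0$ replicas uniform on $S(3)$, and let it attempt $J$ swaps while descending to $E=3/8$. The probability that any replica ever enters well 2 is at most $(K_0+J)(2/3)^{d/2}$.

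(ii) For the uniform distribution on $S(1)$, with the two wells as components and Gaussian tilts about the minima, $c_{\rm tilt}\le(e/5)^{d/4}$.

(iii) For any $3/8\le E\le3$, TENS achieves Eq.~(\ref{eq:error}) in $O(d^5\eps^{-2}\log^4(d/\eps))$ hit-and-run steps.
\end{proposition}

Setting $J=0$ in (i) covers plain nested sampling. Approximate SENS does enter well 2, but it weights the minima as $1:2^{d/2}$ at every energy, including $E=1$, where the true ratio is $1:1$. Separate calculations for the two wells would also solve this example, given the information that they are distinct. TENS does not need that information.

\subsection*{A hidden well}

One might hope that a complete database makes accessibility conditions unnecessary. It does not, for any method.

\begin{proposition}\label{prop:lower}
For each even $d\ge14$ there is a family of landscapes, each the minimum of at most two convex quadratics, with the following properties. All have a single local minimum, at the origin, and all coincide on the unit ball. Any algorithm that estimates $\Omega(9)$ within a factor of two, with probability $2/3$ on every member, must in the worst case evaluate $U$ or its derivatives at $\frac13(4/3)^{d/4}$ points or more.
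\end{proposition}

The construction hides a large lobe of the level set in directions that cannot be guessed. Similar arguments give lower bounds for star-shaped bodies~\cite{Chandrasekaran} and for mixtures with unknown centres~\cite{Ge}.

\subsection*{Methods}

The run parameters for Theorem~\ref{thm:main} are
\begin{equation}
\begin{gathered}
r=\left\lceil\frac{32}\eta\ln\frac{16}\eps\right\rceil,\qquad
R=\left\lceil\frac{16}{\lambda\eps^2}\right\rceil,\\
N_0=\left\lceil\frac{128L}\eta\ln\frac{16mn}\eps\right\rceil .
\end{gathered}
\label{eq:run}
\end{equation}
Here $\lambda=\min\{1/(24M),\eta/32\}$ in case (i) and $\lambda=\min\{1/(24M),\eta/(8L)\}$ in case (ii). Only a lower bound on $\eta$ and an upper bound on $\tau$ are needed. Energies and step sizes must be fixed before the pilot, for instance from a preliminary run.

We have performed no simulations, and we have not verified the accessibility conditions for Lennard-Jones clusters, where rotations and permutational isomers would first have to be factored out. The constants, and the exponents in case (ii), are not optimised. The conditions are sufficient rather than necessary. When they fail, the estimate remains unbiased, but a typical run may miss volume without warning.

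\appendix
\section*{Supplementary Information}

\section{TENS is unbiased}

\emph{Sweeps satisfy Eq.~(\ref{eq:recip}).} We follow Neal's argument~\cite{Neal}. On rung $k$, consider the measure $\dif x_1\prod_{i<K}P_k(x_i,\dif x_{i+1})$ on lists. By reversibility, the same measure results if we give any one entry $x_i$ Lebesgue measure and grow the list outwards. Let $\Gamma_k$ be its product with counting measure on the index pairs $(i,j)$ for which $x_i\in S_{k-1}$ and $x_j\in S_{k+1}$. Write $z_k=x_i$ and $z_{k+1}=x_j$.

If $z_k$ has Lebesgue measure on $S_{k-1}\cap S_k$, the forward step $F_k$ generates $\Gamma_k/(KN_k^+)$. If $z_{k+1}$ has Lebesgue measure on $S_k\cap S_{k+1}$, the reverse step $G_k$ generates $\Gamma_k/(KN_k^-)$. Hence
\[
\dif z_k\,F_k=(N_k^-/N_k^+)\,\dif z_{k+1}\,G_k .
\]
Applying this for $k=1,\dots,n$ gives
\[
|S_0|^{-1}\dif z_1\,F_1\cdots F_n=Q\,\dif x\,G_n\cdots G_1
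\]
on successful paths, which implies Eq.~(\ref{eq:recip}).

\emph{Excursions satisfy Eq.~(\ref{eq:recip}).} The chain is reversible with respect to the measure $\mu$ that equals $w_k\,\dif x$ on rung $k$. On rung $0$, $\mu$ is the starting distribution. Let $H$ be the hitting time of rung $0$. Reversing paths shows that, for $s\ge1$ and $z$ off rung $0$,
\begin{equation}
\Pr(\text{in }\dif z\text{ at time }s,\text{ no return})=\mu(\dif z)\Pr\nolimits_z(H=s).
\label{eq:kac}
\end{equation}
Averaging over $s\le L$ gives the arrival density $(w_n/L)\Pr_{(x,n)}(H\le L)$, as required.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Condition on the pilot. Let $\E^x$ refer to $r$ independent reverse runs of every passage from $x$, with $D$ computed from them. By Eq.~(\ref{eq:recip}), the record from passage $p$ satisfies
\[
\E\left[\frac{g(x,D)}D\right]=\int_S\E^x\left[\frac{Q_{p,1}\,g(x,D)}D;D>0\right]\dif x ,
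\]
where a failed forward run contributes zero. By symmetry, $Q_{p,1}$ may be replaced by $r^{-1}\sum_jQ_{p,j}$. Summing over $p$ cancels the denominator, so for one round
\begin{equation}
\E\sum_{\rm records}\frac{g(x,D)}D=\int_S\E^x[g(x,D);D>0]\,\dif x .
\label{eq:master}
\end{equation}
The reverse top sweep always has a positive score, so $D>0$. Now take $g$ to be the positive and negative parts of $f$.
\end{proof}

\section{Error bound}

The following is the usual truncation argument for importance sampling~\cite{Chatterjee}.

\begin{lemma}\label{lem:error}
Fix the weights. Let $\zeta$ be the probability that $D<\lambda/\Omega$ when $x$ is uniform on $S$ and all scores come from reverse runs. For $0\le f\le1$,
\[
\E|\hat I[f]-I[f]|\le\Omega\left[2\zeta+(\lambda R)^{-1/2}\right].
\]
\end{lemma}

\begin{proof}
Split $\hat I=\hat I'+\hat I''$, where $\hat I'$ contains the records with $D\ge\lambda/\Omega$. By Eq.~(\ref{eq:master}), $\E\hat I''\le\zeta\Omega$ and $|\E\hat I'-I|\le\zeta\Omega$. Different forward runs contribute independently. Taking $g=f^2D^{-1}\mathbf 1\{D\ge\lambda/\Omega\}$ in Eq.~(\ref{eq:master}) therefore gives ${\rm Var}\,\hat I'\le\Omega^2/(\lambda R)$. The triangle inequality completes the proof.
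\end{proof}

Scores are nonnegative, so a lower bound on the contribution of one passage is a lower bound on $D$. This is why the wells can be treated separately. The next two sections prove the following.

\begin{lemma}\label{lem:well}
Except on an event of probability $\eps/8$ for the pilot, every well $W$ in Theorem~\ref{thm:main} satisfies $\Pr(D<\lambda/\Omega)\le\eps/8$ for $x$ uniform on $W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the pilot succeeds, then $\zeta\le\eps/8+\eps/8$, and Lemma~\ref{lem:error} bounds the error by $3\eps\Omega/4$. If it fails, Theorem~\ref{thm:exact} bounds the mean error by $2\Omega$. Together these give Eq.~(\ref{eq:error}).

In case (i) a round has at most $4r$ sweeps, so the cost is at most $40Rrn^2$. In case (ii) a round has at most $4m^2r$ runs, each of at most $L$ walks, and the pilot costs at most $mnN_0L$. Substituting Eqs.~(\ref{eq:params}) and (\ref{eq:run}) gives the stated bounds.

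Finally, given the records, the resampled point lies in $V\subset S$ with probability $\hat I[\mathbf 1_V]/\hat I[1]$. This differs from $|V|/\Omega$ by at most
\[
\left(\bigl|\hat I[\mathbf 1_V]-|V|\bigr|+\bigl|\hat I[1]-\Omega\bigr|\right)/\Omega .
\]
The bound also holds for an arbitrary output when there are no records. Its mean is at most $2\eps$.
\end{proof}

\section{Sweeps along a branch}

Put $K'=K-1=10n$. We compare the reverse sweep with an \emph{ideal} sweep along a given branch, in which each walk on rung $k$ is replaced by an independent uniform point of $W_k$. We call these $K'$ points fresh. The ideal sweep is abandoned unless, on every rung, it selects a fresh point that lies in $W_{k-1}$.

Couple each real walk maximally to its ideal counterpart. Let $e(x)$ be the probability that they disagree before the ideal sweep from $x$ ends or is abandoned. We also use the Chernoff bounds: a binomial variable with mean $\mu_0$ is below $\mu_0/2$ with probability at most $e^{-\mu_0/8}$, and above $2\mu_0$ with probability at most $e^{-\mu_0/3}$.

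\subsection{Drained wells}

Fix one branch, with descent probability $t$. Put $p_k=|W_k\cap S_{k-1}|/|W_k|\ge1/2$. The product telescopes:
\begin{equation}
t\prod_{k=1}^np_k=\frac{|W_0|}{|W|}=\frac{|S_0|}{M|W|}.
\label{eq:telescope}
\end{equation}
The numbers $\nu_k$ of fresh points in $S_{k-1}$ are independent ${\rm Bin}(K',p_k)$ variables. The product $X=\prod_k\nu_k/(K'p_k)$ has mean one, and
\[
\E X^2=\prod_k\left(1+\frac{1-p_k}{K'p_k}\right)\le e^{0.1}.
\]
Chebyshev's inequality gives $\Pr(X<1/2)<0.43$.

Given $\nu_k$, the selected point is fresh with probability at least $\nu_k/(\nu_k+1)$. It is then uniform on $W_k\cap S_{k-1}$, so it lies in $W_{k-1}$ with the branching probability. Also $\E[1/(\nu_k+1)]\le1/(Kp_k)\le0.2/n$. For every $x\in W$, the ideal sweep is therefore completed with $X\ge1/2$ with probability at least
\[
t\,\E\Bigl[\mathbf 1\{X\ge\tfrac12\}\prod_k\frac{\nu_k}{\nu_k+1}\Bigr]\ge t\,(1-0.43-0.2)>\frac t3 .
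\]
On this event, $N_k^-\ge\nu_k$, $N_k^+\le K$ and Eq.~(\ref{eq:telescope}) give
\[
Q\ge\frac{X}{|S_0|}\left(\frac{K'}K\right)^n\prod_kp_k\ge\frac1{3Mt|W|}.
\]

If $x$ is uniform on $W$, each walk of an ideal sweep that has not been abandoned starts from a uniform point of its $W_k$. By Eq.~(\ref{eq:mix}), the mean of $e(x)$ is at most $10n^2\delta$.

Now combine the branches. There are at most $M$, and their descent probabilities sum to some $t_*\ge\eta$. By Markov's inequality, their errors $e(x)$ sum to at most $\eta/12$, except on a fraction $120Mn^2\delta/\eta\le\eps/16$ of $W$. The branches end in different seeds, so the corresponding events for the real sweep are disjoint. For all other $x$, therefore,
\[
\Pr\nolimits_x\left(Q\ge\frac1{3Mt_*|W|}\right)\ge\frac{t_*}3-\frac\eta{12}\ge\frac{t_*}4 .
\]
At least $rt_*/8$ of the $r$ sweeps reach this score, except with probability $e^{-r\eta/32}\le\eps/16$. In that case $D\ge1/(24M|W|)\ge\lambda/\Omega$. This proves Lemma~\ref{lem:well} for drained wells.

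\subsection{Fed wells}

Here $W_k\supset W_{k+1}$. Put $p_k=|W_k\cap S_{k+1}|/|W_k|\ge1/2$ for $0\le k<n$. The descent probability $t$ satisfies $t\prod_{k=0}^{n-1}p_k=|W|/|S_0|$.

The reverse sweep selects uniformly among all $K$ replicas, so the ideal sweep is abandoned with probability at most $n/K\le0.1$. We have $N_k^-=K$ and $N_n^+=K$. For $1\le k<n$ we have $N_k^+=1+\nu_k$, with independent $\nu_k\sim{\rm Bin}(K',p_k)$. Hence
\[
\E\prod_{k=1}^{n-1}\frac{1+\nu_k}{Kp_k}\le\left(1+\frac2K\right)^n\le e^{0.2}.
\]
This product exceeds $4$ with probability less than $0.31$. With probability at least $0.59$, the ideal sweep is thus completed with
\[
Q\ge\frac1{4|S_0|\prod_{k=1}^{n-1}p_k}=\frac{p_0t}{4|W|}\ge\frac\eta{8\Omega}.
\]

For $x$ uniform on $W$, the entry point on rung $k<n$ is uniform on $W_{k+1}$. Its density relative to ${\rm Unif}(W_k)$ is at most $|W_k|/|W_{k+1}|\le2/\eta$. The mean of $e(x)$ is therefore at most $20n^2\delta/\eta$, and $e(x)\le1/12$ except on a fraction $240n^2\delta/\eta\le\eps/16$ of $W$.

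For all other $x$, the real sweep reaches the above score with probability at least $1/2$. At least $r/4$ sweeps do so, except with probability $e^{-r/16}\le\eps/16$. Then $D\ge\eta/(32\Omega)\ge\lambda/\Omega$, which proves Lemma~\ref{lem:well} for fed wells.

\section{Excursions from a sheltered well}

\subsection{Return to the base}

\begin{lemma}\label{lem:return}
Cut the ladder of a sheltered well at rung $\ell$, and suppose that $\eta/8\le w_k|W_k|\le8$ for $0\le k\le\ell$. From a uniform point of $W_\ell$ on rung $\ell$, we have $\Pr(H>L)\le\eps/16$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the chain and $C=\{(x,k):x\in C_k,\ k\le\ell\}$. By (c), the part of $C$ off rung $0$ has $\mu$-measure at most $8n/\eta$. Put $q=1/L$ and, for $z\in C$,
\[
u(z)=1-\E_z\left[(1-q)^H;\text{rung $0$ is hit before leaving }C\right].
\]
Then $u=0$ on rung $0$. Since $(1-q)^L\le1/2$, we have $\Pr_z(H>L)\le2u(z)$.

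Let $\kappa(z)=1-(1-q)P(z,C)\le q+P(z,C^c)$. Off rung $0$, conditioning on the first step gives
\[
(1-q)\int_C[u(z)-u(z')]P(z,\dif z')=\kappa(z)[1-u(z)] .
\]
Multiply by $u(z)$, integrate against $\mu$, and use reversibility. With
\[
\mathcal D=\tfrac12\iint_{C^2}[u(z)-u(z')]^2P(z,\dif z')\,\mu(\dif z),
\]
condition (d) gives
\[
(1-q)\mathcal D=\int_C\kappa\,u(1-u)\,\dif\mu\le\frac{q+\delta'}4\cdot\frac{8n}\eta .
\]
As $\delta'\le q\le1/2$, it follows that $\mathcal D\le8n/(\eta L)$.

Let $m_k$ and $\sigma_k^2$ be the mean and variance of $u(\cdot,k)$ on $W_k$. Let $\Delta_k^2$ be the mean of $[u(\cdot,k)-u(\cdot,k-1)]^2$ on $O_k=W_k\cap W_{k-1}$. By (a), walks on rung $k$ contribute at least $w_k|W_k|\sigma_k^2/(3\tau)$ to $\mathcal D$. Moves between rungs $k$ and $k-1$ contribute at least $\min(w_k,w_{k-1})|O_k|\Delta_k^2/3$, and by (b) this is at least $\eta\Delta_k^2/48$. Hence
\[
\sum_{k=1}^\ell(\sigma_k^2+\Delta_k^2)\le\frac{48\tau}\eta\mathcal D\le\frac{384\,n\tau}{\eta^2L}.
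\]
The triangle inequality in $L^2(O_k)$, together with (b), gives
\[
|m_k-m_{k-1}|\le\sqrt2\,\sigma_k+\Delta_k+\sqrt2\,\sigma_{k-1}.
\]
Since $m_0=\sigma_0=0$, summation and the Cauchy--Schwarz inequality give
\[
m_\ell^2\le9n\sum_{k=1}^\ell(\sigma_k^2+\Delta_k^2)\le\frac{3456\,n^2\tau}{\eta^2L}.
\]
Thus $\Pr(H>L)\le2m_\ell\le118\,\eps/2000<\eps/16$.
\end{proof}

\subsection{The pilot}

We show by induction that, with high probability,
\begin{equation}
\eta/4\le w_k|W_k|\le4
\label{eq:tuned}
\end{equation}
for every well sheltered on the ladder. For $k=0$ this follows from (c). Suppose it holds for $k<\ell$. By (b), the provisional value $a=w_{\ell-1}|W_\ell|$ lies in $[\eta/8,8]$, so Lemma~\ref{lem:return} applies.

The mean $g=\E\hat g$ is the expected number of visits to rung $\ell$ within $L$ steps and before returning to rung $0$. By Eq.~(\ref{eq:kac}),
\[
g=w_{\ell-1}\int_{S_\ell}\Pr\nolimits_{(x,\ell)}(H\le L)\,\dif x\ge a/2 .
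\]
The part of this integral over $C_\ell$ is at most $a/\eta$.

Visits outside $C_\ell$ require the excursion to leave $C$ first. By Eq.~(\ref{eq:kac}), the expected occupation measure of an excursion before its return is at most $\mu$. The probability of leaving is therefore at most
\[
\int_CP(z,C^c)\,\dif\mu\le\delta'\,\frac{9n}\eta=\frac1{8L}.
\]
Such excursions add at most $1/8\le a/\eta$ to $g$, however large the region that they enter. Hence $a/2\le g\le2a/\eta$.

If $g/2\le\hat g\le2g$, then $w_\ell|W_\ell|=a/\hat g$ satisfies Eq.~(\ref{eq:tuned}). Each pilot excursion succeeds with probability $g/L\ge\eta/(16L)$. By the Chernoff bounds, $\hat g$ misses this interval with probability at most $2e^{-N_0\eta/(128L)}\le\eps/(8mn)$. This event does not depend on the choice of well, so a union bound over rungs and ladders gives a total failure probability of at most $\eps/8$.

Suppose now that the pilot has succeeded, and let $x$ be uniform on $W$. By Lemma~\ref{lem:return} and Markov's inequality, more than half of the $r$ reverse excursions fail with probability at most $\eps/8$. Otherwise
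\[
D\ge\frac{w_n}{2L}\ge\frac\eta{8L|W|}\ge\frac\lambda\Omega .
\]
This completes the proof of Lemma~\ref{lem:well}.

\section{Tether ladders}

Reference~\cite{ReALPS} considers a density $\pi=\sum_i\phi_i$, with unknown components $\phi_i$, and tilts $q_k(x)\le1$ centred on a known point of component $i$, with $q_n=1$. These become ladders of sets after adding two coordinates:
\[
S_k=\{(x,y,y'):0<y<\pi(x),\ 0<y'<q_k(x)\}.
\]
Let $W_k$ be the part of $S_k$ in which $y$ lies between $\sum_{j<i}\phi_j(x)$ and $\sum_{j\le i}\phi_j(x)$. The wells of the different components partition the target. Moreover
\[
|W_k|/|S_k|=\int\phi_iq_k\Big/\int\pi q_k ,
\]
which is the ratio that $c_{\rm tilt}$ bounds from below.

As the walk, take a step in $x$ that is reversible for $\pi q_k$, with Dirichlet form $\mathcal E$, and then redraw $y$ and $y'$. If $v(x)$ is the average of $u$ over $y$ and $y'$, the walk has Dirichlet form $\|u-v\|^2+\mathcal E(v)$. Suppose that $\int\phi_iq_k(v-\bar v)^2\le\tau_0\mathcal E(v)$ for all $v$, with $\bar v$ the weighted mean. This is the discrete-time form of the local mixing and decomposition assumptions of Ref.~\cite{ReALPS}. Then
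\[
\int_{W_k}(u-\bar v)^2\le2\|u-v\|^2+2\tau_0\mathcal E(v),
\]
so (a) holds with $C_k=S_k$ and $\tau=2\max(1,\tau_0)$. Condition (b) and the directly sampled base take the place of their assumptions on the spacing of the tilts and on the coldest level.

\section{Results}

\subsection{Quartic double well}

Well 1 is $\rho_1^2\le E$. Well 2 is $\rho_2^2\le s$, where $s+s^2=2E$. Since $\det A=1$, their volume ratio is $(s/E)^{d/2}$, with $s=2,1,\frac12$ at $E=3,1,\frac38$. Along $e_1$ the gap is at least $3-\sqrt3-\sqrt2/10>1$.

(i) Each initial replica is in well 2 with probability at most $(2/3)^{d/2}$, and a walk never changes wells. The harmonic ellipsoid of minimum 1 is well 1 itself. That of minimum 2 is $\rho_2^2\le2E$, and a uniform point of it lies in well 2 with probability
\[
(s/2E)^{d/2}=(1+s)^{-d/2}\le(2/3)^{d/2}.
\]
A union bound proves the claim.

(ii) Apply the tilt $\exp(-d|x|^2/40)$, centred on minimum 2. Let $v_d$ be the volume of the unit ball. On well 1 the mean of $|x|^2$ is at most $10$, so by Jensen's inequality its tilted mass is at least $v_de^{-d/4}$. For well 2, confine the $d/2$ short coordinates to a ball of radius $1/10$ and integrate the Gaussian over the rest. Its tilted mass is at most $v_{d/2}10^{-d/2}(40\pi/d)^{d/4}$. Since
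\[
\frac{v_{d/2}}{v_d}=\pi^{-d/4}\frac{(d/2)!}{(d/4)!}\le\left(\frac d{2\pi}\right)^{d/4},
\]
the ratio of the masses is at most $(e/5)^{d/4}$.

(iii) Take the seeds $\rho_b^2\le1/d$ for $b=1,2$, and the energies $E_k=2^{-2(n-k)/d}E$. Choose the least $n$ with $E_0\le1/(2d)$, so that $n=O(d\log d)$. Each rung of the pooled ladder consists of two ellipsoids. Because $s/E$ decreases with $E$, their volumes at most double from rung to rung, which gives Eq.~(\ref{eq:spacing}). Every branching probability is one. The top ladder is arbitrary.

For Eq.~(\ref{eq:mix}) we use the following result of Lov\'asz and Vempala~\cite{LV}. Let a convex body contain a ball of radius $a$ and lie in a ball of radius $a'$. Hit-and-run, started at distance $h$ from the boundary, is within total variation distance $\gamma$ of uniform after $O(d^3(a'/a)^2\ln[a'/(h\gamma)])$ steps.

Our ellipsoids have $a'/a\le100$, and at most a fraction $dh/a$ of each lies within $h$ of its boundary. Taking $\gamma=\delta/2$ and $h=a\delta/(2d)$ shows that walks of $O(d^3\log(d/\eps))$ steps suffice. Both wells are then drained, with $\eta=1$ and $M=2$, and Eq.~(\ref{eq:cost1}) gives the claim.

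\subsection{Hidden well}

Let $\mathcal X$ be the ball of radius $8$ and $U_0=|x|^2$. For each orthogonal projector $\Pi$ of rank $d/2$, put
\[
U_\Pi=\min\left\{|x|^2,\ 1+\tfrac18|\Pi x|^2+4|x-\Pi x|^2\right\}.
\]
All these functions increase strictly along rays from the origin and agree on the unit ball. For $U_0$, the set $S(9)$ is a ball of radius $3$. For $U_\Pi$ it contains an ellipsoid with $d/2$ semi-axes of length $8$ and $d/2$ of length $\sqrt2$. The ratio of volumes is at least $(8\sqrt2/9)^{d/2}>4$, so no single answer is within a factor of two of both.

Choose $\Pi$ uniformly at random and fix $x\ne0$. The functions $U_\Pi$ and $U_0$ agree near $x$ unless $|\Pi x|^2\ge3|x-\Pi x|^2$. For independent $\chi^2_{d/2}$ variables $Y_1$ and $Y_2$, this has probability
\[
\Pr(Y_1\ge3Y_2)\le\E\,e^{(Y_1-3Y_2)/6}=(3/4)^{d/4}.
\]
Run an algorithm with at most $J$ evaluations on $U_0$ and on $U_\Pi$, using the same random numbers. The points queried on $U_0$ are independent of $\Pi$, so the two runs differ with probability at most $J(3/4)^{d/4}$. Both are correct with probability at least $1/3$, and then they must differ. Hence $J\ge\frac13(4/3)^{d/4}$.

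\end{document}
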